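\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Om}{\Omega}

\begin{document}
\title[Power concavity on convex domains of $\Sp^2$]{A short proof of power concavity for Lane--Emden problems on convex domains of $\Sp^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider positive solutions of $-\Delta u=\lambda u^p$ vanishing on the boundary of a uniformly convex domain of $\Sp^2$. A theorem of Grossi, Provenzano and Raom states that $u^{\frac{1-p}{2}}$ is strictly concave if $0\le p<1$, and strictly convex on the component of the least-energy branch if $1<p\le3$. For $p=1$, $\log u$ is strictly concave by a theorem of Lee and Wang. We derive all three statements from the second derivative test for one function of Makar-Limanov type. For $p\le1$ the proof is direct, with no continuation in the exponent or in the domain.
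\end{abstract}
\maketitle

\section{Introduction and Statement of the Main Result}

Let $\Om$ be a domain with smooth, nonempty boundary in the unit sphere $\Sp^2$. Given $0\le p\le3$ and $\lambda>0$, we consider solutions $u\in C^2(\overline\Om)$ of
\begin{equation}\label{BVP}
\begin{cases}
-\Delta u=\lambda u^p&\text{in }\Om,\\
u>0&\text{in }\Om,\\
u=0&\text{on }\partial\Om.
\end{cases}
\end{equation}
If $p\ne1$, multiplying $u$ by a constant reduces the problem to $\lambda=1$, and $p=0$ then gives the torsion function. If $p=1$, then $\lambda$ is the first Dirichlet eigenvalue $\lambda_1$.

\begin{definition}
The domain $\Om$ is \emph{uniformly convex} if $\partial\Om$ has geodesic curvature $\kappa_g>0$ and any two points of $\overline\Om$ are joined by a unique minimizing geodesic, whose interior lies in $\Om$. A function is \emph{strictly convex} (\emph{strictly concave}) if its covariant Hessian is positive (negative) definite at every point.
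\end{definition}

For convex domains of the plane, Makar-Limanov \cite{ML} showed that the square root of the torsion function is concave, by applying the minimum principle to a weighted Hessian determinant. Acker, Payne and Philippin \cite{APP} carried his method over to $p=1$, reproving the planar case of the log-concavity theorem of Brascamp and Lieb \cite{BL}. Keady \cite{Kea} carried it over to $0<p<1$; see Kennington \cite{Ken} for all dimensions. For $p>1$, Lin \cite{Lin} proved the convexity of $u^{\frac{1-p}{2}}$ for planar least-energy solutions, and the recent preprints \cite{BCDT,CLPZZ} show that there are no other solutions. Functions of Makar-Limanov type have also been used, together with a deformation of the domain, in $\R^n$ \cite{MSY} and in hyperbolic space \cite{ZZ}.

On the sphere, the case $p=1$ is due to Lee and Wang \cite{LeeW}, who deform a geodesic ball into $\Om$. Grossi, Provenzano and Raom \cite{GPR} start from that result and reach the other exponents in $[0,3]$ by continuation in $p$. They use a uniqueness theorem, a blow-up analysis as $p\to1$, Hessian estimates near $\partial\Om$ and a constant rank theorem. More recently, Liang and Wang \cite{LiW} replaced the constant rank theorem by a pointwise test at a null direction of a semidefinite Hessian. They work on $\Sp^n$, and for $1<p\le\frac{2n}{2n-3}$ they obtain the stronger conclusion that $u^{\frac{1-p}{3}}$ is strictly convex on the component issued from $p=1$. Their proof again uses \cite{LeeW}, blow-up, uniqueness near $p=1$ and estimates in a boundary collar. They treat $p=0$ by deforming the domain.

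\subsection{Statement of the main result}
Let $\Sigma\subset(1,3]\times C^2(\overline\Om)$ be the set of pairs $(p,u)$ solving \eqref{BVP} with $\lambda=1$. Such a solution has \emph{least energy} if $u/\|u\|_{L^{p+1}}$ attains
\[
S_p:=\min\Bigl\{\int_\Om|\nabla\varphi|^2:\ \varphi\in H^1_0(\Om),\ \|\varphi\|_{L^{p+1}}=1\Bigr\}.
\]
The \emph{least-energy branch issued from $p=1$} consists of the least-energy pairs with $p$ in a small interval $(1,p_0]$; see Remark \ref{rem:branch}. Our purpose is to give a short proof of the main theorem of \cite{GPR} and of its corollary.

\begin{theorem}\label{main}
Let $u$ solve \eqref{BVP} in a smooth, uniformly convex domain $\Om\subset\Sp^2$.
\begin{enumerate}[(a)]
\item If $0\le p<1$, then $u^{\frac{1-p}{2}}$ is strictly concave.
\item If $p=1$, then $\log u$ is strictly concave.
\item If $1<p\le3$ and $(p,u)$ lies in the connected component of $\Sigma$ containing the least-energy branch issued from $p=1$, then $u^{\frac{1-p}{2}}$ is strictly convex.
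\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
In each of these cases the only critical point of $u$ is a nondegenerate maximum, and the sets $\{u\ge c\}$, $0<c<\max u$, are strictly convex.
\end{corollary}

\subsection{Strategy of the proof}
Throughout the paper we set
\begin{equation}\label{def}
\boxed{\ q:=\frac{p-1}{2},\qquad w:=\frac{u^{-q}-1}{q},\qquad P:=u^2\det\nabla^2w,\ }
\end{equation}
with $w:=-\log u$ if $q=0$. Each part of Theorem \ref{main} says that $\nabla^2w$ is positive definite. Its trace is positive by \eqref{eqw} below, so it suffices to prove that $P>0$. There are three ingredients:
\begin{enumerate}[(I)]
\item normalized least-energy solutions accumulate at a first eigenfunction as $p\downarrow1$;
\item $P>0$ near $\partial\Om$;
\item $\Delta P<p(1-p)|\nabla\log u|^2P$ at every critical point of $P$ where $P\le0$.
\end{enumerate}
For $p\le1$, (III) excludes a nonpositive minimum of $P$, so (II) gives (a) and (b) at once. For $1<p\le3$, (III) still excludes a zero minimum. Positivity therefore spreads along connected subsets of $\Sigma$, and (I) supplies the starting point.

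The use of a weighted determinant comes from \cite{ML,APP,Kea}; for $p=0$, $P$ is Makar-Limanov's function up to a constant factor. The continuation from $p=1$ in (c) follows \cite{Lin,GPR}, and the case $P=0$ of (III) corresponds to the computations at a degenerate Hessian in \cite{GPR,LiW}. What we add is that on $\Sp^2$ the curvature terms have the right sign even where $\nabla^2w$ is \emph{indefinite}. Thus no convexity has to be known in advance, and we need neither the theorem of Lee and Wang nor any continuation for $p\le1$. The proof also uses no uniqueness theorem, blow-up or constant rank theorem.

\subsection{Organization of the paper}
Section \ref{sec:prel} fixes the notation. Ingredients (I), (II) and (III) are proved in Sections \ref{sec:near1}, \ref{sec:bdry} and \ref{sec:ineq}, and are combined in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prel}

\subsection{Geometric conventions}
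Subscripts denote covariant derivatives in an orthonormal frame, with $f_{ijk}=(\nabla_k\nabla^2f)_{ij}$. On $\Sp^2$ the Ricci identities give, for every smooth $f$,
\begin{equation}\label{ricci}
f_{121}=f_{112}+f_2,\qquad \sum_kf_{11kk}=(\Delta f)_{11}+2(f_{11}-f_{22}),
\end{equation}
and the same formulas with the indices $1$ and $2$ exchanged. Along $\partial\Om$, $\tau$ is a unit tangent, $\nu$ is the outward unit normal and $\kappa_g=-\langle\nabla_\tau\tau,\nu\rangle$.

\subsection{Elliptic estimates and the equation for $w$}
Besides the Sobolev embeddings, the strong maximum principle and Hopf's lemma, we use the standard estimates
\begin{equation}\label{ell}
\|\varphi\|_{W^{2,4}(\Om)}\le C\|\Delta\varphi\|_{L^4(\Om)},\qquad
\|\varphi\|_{C^{2,\gamma}(\overline\Om)}\le C\|\Delta\varphi\|_{C^{0,\gamma}(\overline\Om)}
\end{equation}
for $\varphi\in H^1_0(\Om)$ and $0<\gamma<1$, where $C=C(\Om,\gamma)$; see \cite[Chapters 6 and 9]{GT}. By elliptic regularity, a solution of \eqref{BVP} in $C^2(\Om)\cap C(\overline\Om)$ belongs to $C^\infty(\Om)\cap C^2(\overline\Om)$.

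For every $q$, including $q=0$, we have $1+qw=u^{-q}$ and
\begin{equation}\label{hessw}
\nabla w=-u^{-q-1}\nabla u,\qquad
\nabla^2w=-u^{-q-1}\Bigl(\nabla^2u-\frac{1+q}{u}\,du\otimes du\Bigr).
\end{equation}
Taking the trace and using $p=2q+1$, we get
\begin{equation}\label{eqw}
(1+qw)\,\Delta w=\lambda+(1+q)|\nabla w|^2.
\end{equation}
In particular $\Delta w>0$ in $\Om$.

\section{Least-energy solutions for $p$ close to $1$}\label{sec:near1}

This section is needed only for part (c).

\begin{lemma}\label{lem:limit}
Let $(p_n,u_n)\in\Sigma$ be least-energy pairs with $p_n\to1$. Then a subsequence of $\varphi_n:=u_n/\|u_n\|_{L^{p_n+1}}$ converges in $C^2(\overline\Om)$ to a solution $\varphi$ of \eqref{BVP} with $p=1$.
\end{lemma}

\begin{proof}
We have $-\Delta\varphi_n=S_{p_n}\varphi_n^{p_n}$ and $\int_\Om|\nabla\varphi_n|^2=S_{p_n}$. Testing with multiples of a fixed function shows that $S_{p_n}$ is bounded. Hence $\varphi_n$ is bounded in $H_0^1\subset L^{12}$, and $\Delta\varphi_n$ is bounded in $L^4$. By \eqref{ell}, $\varphi_n$ is bounded in $W^{2,4}\subset C^1(\overline\Om)$. Then $\varphi_n^{p_n}$ is bounded in $C^1(\overline\Om)$, and \eqref{ell} bounds $\varphi_n$ in $C^{2,1/2}(\overline\Om)$.

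Along a subsequence, $S_{p_n}\to\lambda$ and $\varphi_n\to\varphi$ in $C^2(\overline\Om)$. The limit is nonnegative, vanishes on $\partial\Om$, and satisfies $\|\varphi\|_{L^2}=1$ and $-\Delta\varphi=\lambda\varphi$. So $\lambda=\int_\Om|\nabla\varphi|^2>0$, and $\varphi>0$ in $\Om$ by the strong maximum principle.
\end{proof}

\begin{remark}\label{rem:branch}
The least-energy pairs with $p$ near $1$ do form a curve. We shall not use this, but it justifies the word ``branch'', so we recall the standard argument (cf.\ \cite{Lin}). By Lemma \ref{lem:limit}, $p\|u\|_\infty^{p-1}\to\lambda_1$ along these pairs as $p\to1$. For $p$ near $1$, the difference $\psi$ of two least-energy solutions therefore solves $-\Delta\psi=V\psi$ with $\|V\|_\infty<\lambda_2$, the second Dirichlet eigenvalue. If $\psi\not\equiv0$, it is a first eigenfunction of $-\Delta-V$ and has one sign. This is impossible, because the two solutions have the same $L^{p+1}$ norm $S_p^{1/(p-1)}$. Continuity in $p$ follows from this uniqueness and the $C^{2,1/2}$ bound above, since limits of minimizers are minimizers.
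\end{remark}

\section{Positivity of $P$ near the boundary}\label{sec:bdry}

For $(p,u)\in\R\times C^2(\overline\Om)$ define
\[
F:=u\det\nabla^2u-\frac{p+1}{2}\Bigl(|\nabla u|^2\Delta u-\nabla^2u(\nabla u,\nabla u)\Bigr),
\qquad m(p,u):=\min_{\overline\Om}F.
\]
The function $F$ is continuous on $\overline\Om$. The functional $m$ is continuous on $\R\times C^2(\overline\Om)$, and $m(p,cu)=c^3m(p,u)$ for $c>0$.

\begin{lemma}\label{lem:bdry}
If $\kappa_g>0$ and $u$ solves \eqref{BVP}, then $F=u^pP$ in $\Om$ and $F>0$ on $\partial\Om$.
\end{lemma}

\begin{proof}
A symmetric $2\times2$ matrix $A$ satisfies
\[
\det(A-c\,\xi\otimes\xi)=\det A-c\bigl(|\xi|^2\operatorname{tr}A-A(\xi,\xi)\bigr).
\]
So \eqref{hessw} gives $\det\nabla^2w=u^{-p-2}F$, which is the first claim. On $\partial\Om$ we have $u=0$ and, by Hopf's lemma, $\nabla u=-|\nabla u|\nu\ne0$. Hence $\nabla^2u(\tau,\tau)=-\langle\nabla_\tau\tau,\nabla u\rangle=-\kappa_g|\nabla u|$, and
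\[
F=-\frac{p+1}{2}|\nabla u|^2\,\nabla^2u(\tau,\tau)=\frac{p+1}{2}\,\kappa_g|\nabla u|^3>0.\qedhere
\]
\end{proof}

\section{A pointwise inequality for $P$}\label{sec:ineq}

\begin{proposition}\label{prop:key}
Let $u>0$ solve $-\Delta u=\lambda u^p$ in an open subset of $\Sp^2$, with $\lambda>0$ and $0\le p\le3$. At every point $x_0$ where $\nabla P=0$ and $P\le0$,
\begin{equation}\label{key}
\Delta P<p(1-p)\,|\nabla\log u|^2\,P.
\end{equation}
\end{proposition}

\begin{proof}
Multiplying $u$ by a positive constant multiplies $\lambda$ and $P$ by positive constants, so we may assume $u(x_0)=1$. Put $T:=\Delta w$ and $D:=\det\nabla^2w$. All formulas below are evaluated at $x_0$, where
\begin{equation}\label{atx0}
w=0,\qquad\nabla u=-\nabla w,\qquad T=\lambda+(1+q)|\nabla w|^2.
\end{equation}
Choose a frame with $w_{12}=0$, and write $a=w_{11}$, $b=w_{22}$. Since $T>0\ge D$, we may assume $a\le0<b$.

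\smallskip
\emph{Step 1. The third derivatives of $w$.}
Differentiating \eqref{eqw} once, and using $\nabla(u^2D)=0$, we find
\[
w_{111}+w_{221}=T_1=\bigl((q+2)a-qb\bigr)w_1,\qquad
b\,w_{111}+a\,w_{221}=D_1=2ab\,w_1.
\]
As $a\ne b$, this linear system determines $w_{111}$ and $w_{221}$, and \eqref{ricci} then gives $w_{122}$. The second direction is symmetric. The result is
\begin{equation}\label{third}
\begin{aligned}
w_{111}&=(q+2)a\,w_1,&\quad w_{221}&=-qb\,w_1,&\quad w_{122}&=(1-qb)\,w_1,\\
w_{222}&=(q+2)b\,w_2,& w_{112}&=-qa\,w_2,& w_{121}&=(1-qa)\,w_2.
\end{aligned}
\end{equation}

\smallskip
\emph{Step 2. The Laplacian of $P$.}
The product rule for $D=w_{11}w_{22}-w_{12}^2$ and the second identity in \eqref{ricci} give
\begin{equation}\label{DeltaD}
\tfrac12\Delta D=\tfrac12(b\,T_{11}+a\,T_{22})-(b-a)^2+\sum_k\bigl(w_{11k}w_{22k}-w_{12k}^2\bigr).
\end{equation}
Differentiating \eqref{eqw} twice and inserting Step 1, we obtain
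\begin{align*}
T_{11}&=2(1+q)\bigl(a^2+w_1w_{111}+w_2w_{121}\bigr)-2q\,w_1T_1-qaT\\
&=a\bigl((q+2)a-qb\bigr)+2\bigl((q+2)a+q^2b\bigr)w_1^2+2(1+q)(1-qa)w_2^2.
\end{align*}
With the symmetric formula for $T_{22}$, this yields
\[
\tfrac12(b\,T_{11}+a\,T_{22})=DT+(2-q^2)D|\nabla w|^2+q^2(b^2w_1^2+a^2w_2^2)+(1+q)(aw_1^2+bw_2^2).
\]
By \eqref{third}, the sum over $k$ in \eqref{DeltaD} equals
\[
-q(q+2)D|\nabla w|^2-(1-qb)^2w_1^2-(1-qa)^2w_2^2.
\]
Finally, by $\nabla D=2D\nabla w$ and \eqref{atx0},
\[
\tfrac12\Delta P=\tfrac12\Delta D+2\langle\nabla u,\nabla D\rangle+\bigl(|\nabla u|^2-\lambda\bigr)D
=\tfrac12\Delta D-DT+(q-2)D|\nabla w|^2.
\]
When the last three displays are combined with \eqref{DeltaD}, the terms $DT$, $q^2b^2w_1^2$ and $q^2a^2w_2^2$ cancel. There remains
\begin{equation}\label{identity}
\tfrac12\Delta P=-q(2q+1)D|\nabla w|^2-|\nabla w|^2-(b-a)^2+E,
\end{equation}
where
\[
E:=\bigl((1+q)a+2qb\bigr)w_1^2+\bigl((1+q)b+2qa\bigr)w_2^2.
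\]

\smallskip
\emph{Step 3. $E<(b-a)^2$.}
The condition $0\le p\le3$ says exactly that
\[
-2(1+q)\le2q\le1+q.
\]
Since $a\le0<b$, both coefficients in $E$ are therefore at most $(1+q)(b-2a)$. Moreover $b-2a>0$, and $(1+q)|\nabla w|^2<a+b$ by \eqref{atx0}. Hence
\[
E<(b-2a)(a+b)=(b-a)^2+ab-3a^2\le(b-a)^2.
\]
Now \eqref{identity} gives \eqref{key}, because $-2q(2q+1)=p(1-p)$, while $D=P$ and $|\nabla w|=|\nabla\log u|$ at $x_0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
It is enough to show that $m(p,u)>0$. Indeed, Lemma \ref{lem:bdry} then gives $\det\nabla^2w>0$, and $\Delta w>0$ makes $\nabla^2w$ positive definite. This is the assertion, since $u^{\frac{1-p}{2}}=1+qw$ for $p\neq1$ and $\log u=-w$ for $p=1$.

Let $u$ be any solution of \eqref{BVP} with $0\le p\le3$, and suppose that $m(p,u)\le0$. By Lemma \ref{lem:bdry}, $\{P\le0\}=\{F\le0\}$ is a nonempty compact subset of $\Om$. So $P$ attains its minimum over $\Om$ at some $x_0$ with $P(x_0)\le0$, and Proposition \ref{prop:key} gives
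\[
0\le\Delta P(x_0)<p(1-p)\,|\nabla\log u(x_0)|^2\,P(x_0).
\]
This is possible only if $p>1$ and $P(x_0)<0$. Thus every solution satisfies
\begin{equation}\label{sign}
m(p,u)>0\quad\text{if }0\le p\le1,\qquad\quad m(p,u)\ne0\quad\text{if }1<p\le3.
\end{equation}
The first statement proves (a) and (b).

For (c), the second statement shows that the continuous function $m$ has constant sign on each connected component of $\Sigma$. The component in (c) contains least-energy pairs $(p_n,u_n)$ with $p_n\to1$. By Lemma \ref{lem:limit} and \eqref{sign}, along a subsequence,
\[
m(p_n,\varphi_n)\to m(1,\varphi)>0.
\]
Since $u_n$ is a positive multiple of $\varphi_n$, we have $m(p_n,u_n)>0$ for some $n$. Hence $m>0$ on the whole component.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Two distinct points of $\Om$ are joined by a minimizing geodesic in $\Om$, along which $w''>0$. They cannot both be critical for $w$, so by \eqref{hessw} the maximum point of $u$ is its only critical point. There $\nabla^2u=-u^{q+1}\nabla^2w$ is negative definite. Since $w$ is a strictly decreasing function of $u$, such a geodesic with endpoints in $\{u\ge c\}$ has its interior in $\{u>c\}$. Finally, the curve $\{u=c\}$ has geodesic curvature $\nabla^2w(\tau,\tau)/|\nabla w|>0$, where $\tau$ is its unit tangent.
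\end{proof}

\section{Further Directions}

The bound $p\le3$ is needed for the inequality $2q\le1+q$ in Step 3 of Proposition \ref{prop:key}. Connectedness is needed in (c) because the right-hand side of \eqref{key} can be positive at a negative minimum when $p>1$. We make no claim about $p>3$, or about other components of $\Sigma$ if there are any. In view of \cite{BCDT,CLPZZ}, it is natural to ask whether $\Sigma$ is a single curve.

\begin{thebibliography}{99}

\bibitem{APP} A. Acker, L. E. Payne and G. Philippin, \emph{On the convexity of level lines of the fundamental mode in the clamped membrane problem, and the existence of convex solutions in a related free boundary problem}, Z. Angew. Math. Phys. 32 (1981), 683--694.

\bibitem{BCDT} D. Bartolucci, P. Cosentino, R. Dutta and P.-D. Thizy, \emph{Uniqueness of positive solutions of the planar Lane--Emden equation on bounded convex domains}, arXiv:2612.01713.

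\bibitem{BL} H. J. Brascamp and E. H. Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. 22 (1976), 366--389.

\bibitem{CLPZZ} H.-G. Chen, P. Luo, S. Peng, F. Zhong and Y. Zhou, \emph{Uniqueness of positive solutions of the Lane--Emden equation in smooth convex planar domains}, arXiv:2611.39692.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GPR} M. Grossi, L. Provenzano and D. Raom, \emph{Geometric properties of positive solutions of Lane--Emden problems on convex domains of $\Sp^2$}, arXiv preprint, 2026.

\bibitem{Kea} G. Keady, \emph{The power concavity of solutions of some semilinear elliptic boundary-value problems}, Bull. Austral. Math. Soc. 31 (1985), 181--184.

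\bibitem{Ken} A. U. Kennington, \emph{Power concavity and boundary value problems}, Indiana Univ. Math. J. 34 (1985), 687--704.

\bibitem{LeeW} Y. I. Lee and A. N. Wang, \emph{Estimate of $\lambda_2-\lambda_1$ on spheres}, Chinese J. Math. 15 (1987), 95--97.

\bibitem{LiW} X. Liang and W. Wang, \emph{Transformed convexity for Lane--Emden equations and torsion on spherical domains}, arXiv:2610.17012.

\bibitem{Lin} C.-S. Lin, \emph{Uniqueness of least energy solutions to a semilinear elliptic equation in $\R^2$}, Manuscripta Math. 84 (1994), 13--19.

\bibitem{MSY} X.-N. Ma, S. Shi and Y. Ye, \emph{The convexity estimates for the solutions of two elliptic equations}, Comm. Partial Differential Equations 37 (2012), 2116--2137.

\bibitem{ML} L. G. Makar-Limanov, \emph{Solution of Dirichlet's problem for the equation $\Delta u=-1$ in a convex region}, Math. Notes 9 (1971), 52--53.

\bibitem{ZZ} W. Zhang and Q. Zhou, \emph{Log-concavity and level set curvature estimates for the first Dirichlet eigenfunction in hyperbolic space}, arXiv:2611.07907.

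\end{thebibliography}
\end{document}
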